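\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\begin{center}
{\bf Sylvester domains and perpendicular categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.} Dicks and Sontag showed that a Sylvester domain has weak global dimension at most two and that its flat modules are directed unions of free modules. We show that the converse is false. The counterexample has twelve generators and four quadratic relations, is coherent, and embeds in a skew field. It arises from a criterion that decides, for every finite dimensional quiver algebra and every positive dimension vector, whether the corresponding ring of generic matrices with non-commuting entries is a Sylvester domain.}
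\end{quote}

\section*{Introduction}

The inner rank of a matrix over a ring is the least rank of a free module through which the matrix factors. A ring is a Sylvester domain if the inner rank obeys Sylvester's law of nullity. These rings were introduced by Dicks and Sontag \cite{DS}, building on Cohn's theory of universal localization \cite{C}. They are exactly the rings that admit a homomorphism to a skew field preserving all inner ranks.

\medskip

The definition involves all matrices over the ring, so one would like to have a homological description. Two necessary conditions are given in \cite{DS}: the weak global dimension is at most two, and every flat module is spacial, that is, a directed union of finitely generated free submodules. For two-sided Ore domains, these conditions are shown there to be sufficient as well. This leaves the question whether they characterize Sylvester domains in general. We know of no answer in the literature. The more recent homological criteria of Jaikin-Zapirain \cite{J} and of Henneke and L\'opez-\'Alvarez \cite{HL} are of a different kind, since they start from a given embedding in a skew field.

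\medskip

We answer the question in the negative, and for coherent rings we identify the missing condition. It is an inequality for the Euler characteristic on the left perpendicular category of the ring. Our counterexamples are among the rings $R(r,m,n)$ generated by the entries of an $r\times m$ matrix $X$ and an $m\times n$ matrix $Y$ subject to $XY=0$. These rings are not new. The idea of treating such universal constructions as coproducts, and the resulting information on global dimension and projective modules, are due to Bergman \cite{B1,B2} and to Bergman and Dicks \cite{BD}; see also \cite{S}. Bergman's theorem on submodules over a coproduct is our main tool. What we add is the analysis of inner ranks and of flat modules.

\medskip

The first section contains the criterion for coherent rings. In the second section we attach a ring $R(C,d)$ to a finite dimensional algebra $C$ and a dimension vector $d$. Theorem \ref{criterion} decides, in terms of finite dimensional $C$-modules, when this ring is a Sylvester domain. The third section contains the main result, Theorem \ref{main}: the ring $R(r,m,n)$ satisfies the conditions of Dicks and Sontag if and only if $r,n<m$, while it is a Sylvester domain if and only if $r+n\le m$. The last section gives examples, beginning with the counterexample $R(2,3,2)$.

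\section{Inner rank and perpendicular categories}

Throughout, $k$ is a field and rings are non-zero. Modules are right modules unless stated otherwise. A $q\times c$ matrix over a ring $R$ is identified with the map $R^c\to R^q$ that it defines on columns.

\subsection{Sylvester domains.}
The {\em inner rank} $\rho(A)$ of a matrix $A$ is the least $t$ such that $A$ factors through $R^t$. The ring $R$ is a {\em Sylvester domain} if
$$AB=0\quad\text{implies}\quad \rho(A)+\rho(B)\le c,$$
where $c$ is the number of columns of $A$. A module is {\em spacial} if each of its finite subsets lies in a finitely generated free submodule. We call $R$ {\em projective-free} if its finitely generated projective modules are free of unique rank.

\medskip

\noindent{\bf Theorem.} (Dicks and Sontag \cite{DS}) {\it Let $R$ be a Sylvester domain. Then $R$ embeds in a skew field over which the rank of each matrix over $R$ equals its inner rank. Moreover, $R$ has weak global dimension at most two, and all flat left and right $R$-modules are spacial.}

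\medskip

Only an extreme case of the law of nullity is needed for the statement on flat modules.

\begin{lemma}\label{flat}
Assume that, for every $c$, each matrix over $R$ with $c$ columns and inner rank $c$ is injective. Then every flat right $R$-module is spacial.
\end{lemma}

\begin{proof}
Let $M$ be flat, and let $f:R^p\to M$ be a homomorphism. Choose $c$ minimal such that $f$ factors through some $g:R^c\to M$. It suffices to show that $g$ is injective. Suppose $g(v)=0$ with $v\neq0$. By the equational criterion for flatness, $g$ factors through a matrix $A:R^c\to R^q$ with $Av=0$. The assumption gives $\rho(A)<c$, contradicting the choice of $c$.
\end{proof}

\subsection{The perpendicular category.}
For a ring $S$ we put
$${}^\perp S=\{Z \text{ finitely presented}\mid \Hom_S(Z,S)=0=\Ext^1_S(Z,S)\}.$$
We write $U^*=\Hom_S(U,S)$. By a {\em torsionless} module we always mean a finitely generated submodule of a free module.

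Suppose that $S$ is left and right coherent of weak global dimension at most two. Then the kernel of a map between finitely generated projective modules is finitely presented and flat, hence projective.

\begin{lemma}\label{hull}
Let $S$ be as above, and let $U$ be torsionless. Then $U^{**}$ is finitely generated projective, the evaluation map $U\to U^{**}$ is injective, and $U^{**}/U\in{}^\perp S$.
\end{lemma}

\begin{proof}
Dualizing a finite presentation of $U$ exhibits $U^*$ as the kernel of a map between finitely generated projective left modules. So $U^*$ and $U^{**}$ are finitely generated projective. The evaluation map is injective because $U$ embeds in a free module. Its dual $U^{***}\to U^*$ is left inverse to the isomorphism $U^*\to U^{***}$, and is therefore bijective. The kernel and cokernel of this dual are $\Hom_S(U^{**}/U,S)$ and $\Ext^1_S(U^{**}/U,S)$.
\end{proof}

\subsection{A criterion for coherent rings.}
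If the ring is also projective-free, every finitely presented module $Z$ has a finite free resolution. The alternating sum of the ranks is its {\em Euler characteristic} $\chi(Z)$.

\begin{prop}\label{coherent}
Let $R$ be left and right coherent, projective-free, and of weak global dimension at most two. Then $R$ is a Sylvester domain if and only if $\chi(Z)\le0$ for all $Z\in{}^\perp R$.
\end{prop}

\begin{proof}
Assume the inequality, and let $AB=0$, where $A$ has $c$ columns. Put $U=\Img A$. The modules $\Ker A$ and $U^{**}$ are free, say of ranks $p$ and $s$. Clearly $\rho(B)\le p$. By Lemma \ref{hull}, the inclusion of $U$ in the target of $A$ extends to $U^{**}$, so $\rho(A)\le s$. Finally, $s-c+p=\chi(U^{**}/U)\le0$.

Conversely, let $R$ be a Sylvester domain, and let $Z\in{}^\perp R$ have the resolution
$$0\to R^p\xrightarrow{B}R^c\xrightarrow{A}R^s\to Z\to0.$$
It is enough to show $\rho(A)\ge s$ and $\rho(B)\ge p$, for then $s+p\le c$.

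Write $A=GH$, where $G$ has $t=\rho(A)$ columns. Then $\rho(G)=t$, so $G$ is injective by the law of nullity. Thus $HB=0$. Since $\Ext^1_R(Z,R)=0$, we have $H=H'A$ for some $H'$. Now $(GH'-1)A=0$, and $\Hom_R(Z,R)=0$ gives $GH'=1$. So $R^s$ is a direct summand of $R^t$, and $s\le t$.

Similarly, write $B=GH$, where $H$ has $t=\rho(B)$ rows. By the law of nullity $H$ has zero left annihilator, so $AG=0$ and $G=BG'$ for some $G'$. As $B$ is injective, $G'H=1$, and $p\le t$.
\end{proof}

\begin{rem}
Over a two-sided Ore domain, a finitely generated module with zero dual is torsion. Hence $\chi$ vanishes on ${}^\perp R$, and the condition is automatic. This agrees with the result of \cite{DS} for such rings.
\end{rem}

\section{Constructing Sylvester domains from finite dimensional algebras}

\subsection{The rings $R(C,d)$.}
Let $C=kQ/I$ be a finite dimensional algebra, given by a quiver $Q$ and an admissible ideal $I$. Denote by $e_1,\dots,e_t$ the idempotents at the vertices, and fix positive integers $d=(d_1,\dots,d_t)$. For each arrow $\alpha=e_i\alpha e_j$ take a $d_i\times d_j$ matrix $X_\alpha$ of non-commuting indeterminates. We define $R=R(C,d)$ to be the $k$-algebra generated by these indeterminates, subject to the matrices $X_\alpha$ satisfying the relations in all the spaces $e_iIe_j$.

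Sending every $X_\alpha$ to zero defines an augmentation $R\to k$. In particular, free $R$-modules have unique rank. Transposing the matrices gives $R(C,d)^{\rm op}\cong R(C^{\rm op},d)$.

Put $N=\sum d_i$ and $E=\bigoplus ke_i$. Embed $E$ in $M_N(k)$ by means of diagonal idempotents of ranks $d_1,\dots,d_t$. Then the ring coproduct satisfies
$$\Lambda:=C\sqcup_E M_N(k)\cong M_N(R).$$
Indeed, a homomorphism from $M_N(k)$ to a $k$-algebra identifies that algebra with some $M_N(S)$. Extending its restriction to $E$ over $C$ amounts to choosing block matrices over $S$ which satisfy the relations, that is, to choosing a homomorphism $R\to S$.

Let $\varepsilon\in M_N(k)$ be the first diagonal matrix unit. Then $R=\varepsilon\Lambda\varepsilon$, and $V\mapsto V\varepsilon$ is a Morita equivalence from $\Lambda$-modules to $R$-modules. We consider the functor
$$F:\text{Mod-}C\to\text{Mod-}R,\qquad F(V)=V\otimes_C\Lambda\varepsilon .$$
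It sends $e_iC$ to $R^{d_i}$, and left multiplication by $\alpha$ to $X_\alpha$. For a finitely generated projective $C$-module $P$, let $d(P)$ be the rank of $F(P)$. If $Z$ has a finite resolution $P_\bullet$ by such modules, put
$$\chi_d(Z)=\sum_i(-1)^i d(P_i).$$

\subsection{Modules over a coproduct.}
We need the following result.

\medskip

\noindent{\bf Theorem.} (Bergman \cite[Proposition 2.1 and Theorem 2.2]{B1}) {\it Let $C_1,C_2$ be rings containing a semisimple artinian ring $E$, and let $\Lambda=C_1\sqcup_EC_2$. Call a $\Lambda$-module standard if it has the form
$$V=(V_1\otimes_{C_1}\Lambda)\oplus(V_2\otimes_{C_2}\Lambda).$$
\begin{enumerate}
\item The canonical maps $V_i\to V$ are injective. As a $C_i$-module, $V$ is the direct sum of $V_i$ and a module induced from $E$.
\item Every submodule of a standard module is isomorphic to a standard module.
\end{enumerate}}

\medskip

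In our situation, (1) and its left-hand version show that $\Lambda$ is projective over $C$ on both sides. So $F$ is exact. By (1), it sends non-zero modules to non-zero modules.

\begin{lemma}\label{structure}
The following statements hold for $R=R(C,d)$.
\begin{enumerate}
\item Every torsionless $R$-module is isomorphic to $F(V)\oplus R^a$ for a torsionless $C$-module $V$ and some $a\ge0$.
\item $R$ is projective-free and left and right coherent.
\item The weak, left and right global dimensions of $R$ lie between $\gldim C$ and $\max(1,\gldim C)$.
\item If $P_V$ is the projective cover of a finite dimensional $C$-module $V$, then $\dim_k(F(V)\otimes_Rk)=d(P_V)$.
\item $F$ maps ${}^\perp C$ into ${}^\perp R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be any submodule of a free $R$-module. The corresponding $\Lambda$-module $\widetilde U$ embeds in a free module, so it is standard. Each $M_N(k)$-module is a direct sum of copies of $\varepsilon M_N(k)$. Therefore
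$$U\cong F(V)\oplus L,$$
where $L$ is free and $V$ is a direct summand of the $C$-module $\widetilde U$. In particular, $V$ embeds in a projective $C$-module.

(1) If $U$ is finitely generated, then $F(V)=F(V')$ for a finitely generated submodule $V'$ of $V$. Thus $F(V/V')=0$, and $V=V'$.

(2) If $U$ is also projective, then $\widetilde U$ is projective over $C$. Hence $V$ is projective and $U$ is free. By (1), finitely generated right ideals are finitely presented. Passing to $C^{\rm op}$ gives left coherence.

(3) Taking for $U$ an arbitrary right ideal gives the upper bound on the right, and the bound on the left follows by symmetry. For the lower bound, apply $F$ to the minimal projective resolution of a simple $C$-module. We obtain a free resolution whose differentials vanish after applying $-\otimes_Rk$. So the flat dimension of the resulting $R$-module equals the projective dimension of the simple module.

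(4) Apply the same observation to a minimal projective presentation of $V$.

(5) As $F$ is exact and preserves projectives, adjunction gives
$$\Ext^i_R(F(Z),R)\cong\Ext^i_C(Z,\varepsilon\Lambda).$$
The $C$-module $\varepsilon\Lambda$ is projective, and $\Ext^i_C(Z,-)$ commutes with direct sums for finite dimensional $Z$. So these groups vanish for $Z\in{}^\perp C$ and $i=0,1$.
\end{proof}

\subsection{Inner ranks over $R(C,d)$.}
Both results of this section rest on one estimate.

\begin{lemma}\label{estimate}
Assume $\gldim C\le2$. Let $A$ be a matrix over $R$ with $c$ columns, and write $\Img A\cong F(V)\oplus R^a$ with $V$ torsionless. Then $\Ker A$ is free of rank $c-\chi_d(V)-a$, and
$$\rho(A)\le d(V^{**})+a,\qquad c\ge d(P_V)+a.$$
\end{lemma}

\begin{proof}
The kernel is finitely generated and free by Lemma \ref{structure}(2) and (3). Its rank follows from $\chi(F(V))=\chi_d(V)$. By Lemmas \ref{hull} and \ref{structure}(5), we have $\Ext^1_R(F(V^{**}/V),R)=0$. Hence the inclusion of $\Img A$ in the target of $A$ extends to the free module $F(V^{**})\oplus R^a$. This proves the first inequality. For the second, apply $-\otimes_Rk$ to the surjection $R^c\to\Img A$ and use Lemma \ref{structure}(4).
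\end{proof}

\begin{thm}\label{criterion}
The following statements are equivalent.
\begin{enumerate}
\item $R(C,d)$ is a Sylvester domain.
\item $\gldim C\le2$, and $\chi_d(Z)\le0$ for all $Z\in{}^\perp C$.
\item $\gldim C\le2$, and $d(V^{**})\le\chi_d(V)$ for all indecomposable torsionless $C$-modules $V$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): The weak global dimension of $R$ is at most two, so $\gldim C\le2$ by Lemma \ref{structure}(3). If $Z\in{}^\perp C$, then $F(Z)\in{}^\perp R$. Proposition \ref{coherent} gives $\chi_d(Z)=\chi(F(Z))\le0$.

(2)$\Rightarrow$(3): Take $Z=V^{**}/V$ and use Lemma \ref{hull}.

(3)$\Rightarrow$(1): By additivity, the inequality holds for all torsionless $V$. Let $AB=0$. Then $B$ factors through $\Ker A$, so Lemma \ref{estimate} gives
$$\rho(A)+\rho(B)\le \bigl(d(V^{**})+a\bigr)+\bigl(c-\chi_d(V)-a\bigr)\le c.\qedhere$$
\end{proof}

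For flat modules a weaker inequality is enough.

\begin{prop}\label{spacial}
Assume that $\gldim C\le2$, and that $d(V^{**})<d(P_V)$ for every indecomposable non-projective torsionless $C$-module $V$. Then every flat right $R(C,d)$-module is spacial.
\end{prop}

\begin{proof}
We verify the assumption of Lemma \ref{flat}. Let $A$ have $c$ columns and inner rank $c$, and write $\Img A\cong F(V)\oplus R^a$ with $V$ torsionless. By increasing $a$, we may assume that $V$ has no non-zero projective summand. If $V\ne0$, then Lemma \ref{estimate} gives
$$\rho(A)\le d(V^{**})+a<d(P_V)+a\le c,$$
a contradiction. So $V=0$. The same lemma now gives $a=c$ and $\Ker A=0$.
\end{proof}

\section{Rings with a generic zero product}

For positive integers $r,m,n$ let
$$R(r,m,n)=k\langle x_{ij},y_{jl}\rangle\Big/\Big(\sum_{j=1}^m x_{ij}y_{jl}\ \Big|\ 1\le i\le r,\ 1\le l\le n\Big).$$
Thus $X=(x_{ij})$ is an $r\times m$ matrix, $Y=(y_{jl})$ is an $m\times n$ matrix, and $XY=0$. For these rings, the inequalities of Theorem \ref{criterion} and Proposition \ref{spacial} can be read off directly.

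\begin{thm}\label{main}
The ring $R=R(r,m,n)$ is projective-free and left and right coherent, and its weak, left and right global dimensions equal two. It has the following further properties.
\begin{enumerate}
\item $R$ is a Sylvester domain if and only if $r+n\le m$.
\item All flat right $R$-modules are spacial if and only if $r<m$. All flat left $R$-modules are spacial if and only if $n<m$.
\item If $m\ge2$, then $R$ embeds in a skew field.
\end{enumerate}
\end{thm}

\begin{proof}
Paths are composed from left to right. Let $C$ be given by the quiver
$$1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3$$
with the relation $\alpha\beta=0$, and let $d=(r,m,n)$. Then $R=R(C,d)$. The indecomposable $C$-modules are the three projectives $P_i=e_iC$ and the simple modules $S_1,S_2$. The minimal resolution
$$0\to P_3\xrightarrow{\beta}P_2\xrightarrow{\alpha}P_1\to S_1\to0$$
has first syzygy $S_2$. So $\gldim C=2$, and the opening assertions follow from Lemma \ref{structure}.

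The only indecomposable non-projective torsionless module is $S_2$. Its projective cover is $P_2$, and $S_2^*\cong C\alpha\cong Ce_1$. Hence $S_2^{**}\cong P_1$, and
$$d(S_2^{**})=r,\qquad d(P_{S_2})=m,\qquad \chi_d(S_2)=m-n.$$

(1) This now follows from Theorem \ref{criterion}, since projective modules satisfy the inequality in its third statement with equality.

(2) As $R(r,m,n)^{\rm op}\cong R(n,m,r)$, it suffices to treat right modules. If $r<m$, apply Proposition \ref{spacial}.

Assume $r\ge m$. We have $S_1\cong S_2^{**}/S_2\in{}^\perp C$, so $F(S_1)\in{}^\perp R$. For matrices $H$ over $R$ this means
$$HX=0\ \Rightarrow\ H=0,\qquad\qquad HY=0\ \Rightarrow\ H=H'X\text{ for some }H'.\eqno(*)$$
Let $\pi:R^r\to R^m$ be the projection on the first $m$ coordinates. Consider the flat module
$$M=\varinjlim\,\bigl(R^m\xrightarrow{\pi X}R^m\xrightarrow{\pi X}\cdots\bigr),$$
with canonical maps $u_j:R^m\to M$ satisfying $u_j=u_{j+1}\pi X$. There is a homomorphism $R\to k$ sending $Y$ to zero and $\pi X$ to the identity matrix, so $M\ne0$. On the other hand, $M\otimes_Rk=0$ for the augmentation. Thus $M$ is not free.

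Suppose that $\Img u_0$ lies in a finitely generated free submodule $L$ of $M$, with inclusion $\iota$. We show by induction that $L$ contains every $\Img u_j$. Let $u_j=\iota H$. Since $u_jY=0$, we have $HY=0$, so $H=H'X$ by $(*)$. The map
$$f=u_{j+1}\pi-\iota H':R^r\to M$$
then satisfies $fX=0$. By flatness, $f$ factors through a matrix $G$ with $GX=0$, and $(*)$ gives $G=0$. Hence $f=0$. As $\pi$ is surjective, $\Img u_{j+1}\subseteq L$. We conclude that $M=L$ is free, a contradiction. So $M$ is not spacial.

(3) Let $C'$ be given by the quiver
$$0\xrightarrow{\ \gamma\ }1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3\xrightarrow{\ \delta\ }4$$
with the relation $\alpha\beta=0$, and let $d'=(r,1,m,1,n)$. Then
$$R':=R(C',d')=k\langle u_i,x_j,y_j,v_l\rangle/(x_1y_1+\dots+x_my_m).$$
The indecomposable $C'$-modules are uniserial, so each torsionless one embeds in an indecomposable projective. The only such module which is not projective is again $S_2$. It has the resolution $0\to e_3C'\to e_2C'\to S_2\to0$, whence $\gldim C'\le2$. Moreover, $S_2^*\cong C'\alpha\cong C'e_1$. Therefore
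$$d'(S_2^{**})=1\le m-1=\chi_{d'}(S_2).$$
By Theorem \ref{criterion}, $R'$ is a Sylvester domain, and so it embeds in a skew field.

It remains to embed $R$ in $R'$. Consider the homomorphism given by $x_{ij}\mapsto u_ix_j$ and $y_{jl}\mapsto y_jv_l$. Choose degree-lexicographic orders in which the defining relations have leading words $x_{i1}y_{1l}$ and $x_1y_1$, respectively. These words have no overlaps. By the diamond lemma \cite{B3}, the words avoiding them form $k$-bases of $R$ and of $R'$. Our homomorphism sends distinct words of the first basis to distinct words of the second, so it is injective.
\end{proof}

\section{Some examples}

\begin{ex}
{\it The conditions of Dicks and Sontag do not characterize Sylvester domains.}

Over any field $k$, the algebra $R=R(2,3,2)$ is defined by
$$\begin{pmatrix}x_{11}&x_{12}&x_{13}\\ x_{21}&x_{22}&x_{23}\end{pmatrix}
\begin{pmatrix}y_{11}&y_{12}\\ y_{21}&y_{22}\\ y_{31}&y_{32}\end{pmatrix}=0.$$
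By Theorem \ref{main}, it is a left and right coherent subring of a skew field, its global dimension is two, and all its flat left and right modules are spacial. But it is not a Sylvester domain. The obstruction of Proposition \ref{coherent} is the cokernel of $X$, which lies in ${}^\perp R$ and has Euler characteristic $2-3+2=1$.

In fact, there is no homomorphism from $R$ to a skew field that maximizes the ranks of all matrices simultaneously. Each of $X$ and $Y$ acquires rank two under a suitable homomorphism $R\to k$, whereas over any skew field their ranks add up to at most three. So $R$ has no universal field of fractions.
\end{ex}

\begin{ex}
{\it The condition on flat modules is not left-right symmetric.}

The ring $R(1,2,2)$ is a coherent domain of global dimension two. By Theorem \ref{main}(2), all its flat right modules are spacial, but it has a flat left module which is not.
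\end{ex}

We close with a supply of Sylvester domains.

\begin{cor}\label{positive}
Assume $\gldim C\le2$. Let $W$ be a finite dimensional $C$-module whose projective and injective dimensions are at most one, and suppose that $d_i=\dim_kWe_i$ is positive for all $i$. Then $R(C,d)$ is a Sylvester domain.
\end{cor}

\begin{proof}
We have $d(P)=\dim_k\Hom_C(P,W)$ for finitely generated projective $P$. Hence
$$\chi_d(Z)=\sum_i(-1)^i\dim_k\Ext^i_C(Z,W).$$
The terms with $i\ge2$ vanish. Take a projective resolution $0\to P_1\to P_0\to W\to0$. For $Z\in{}^\perp C$, the exact sequence
$$\Hom_C(Z,P_0)\to\Hom_C(Z,W)\to\Ext^1_C(Z,P_1)$$
shows that the term with $i=0$ vanishes as well. Thus $\chi_d(Z)\le0$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{ex}
{\it Canonical algebras yield one-relator Sylvester domains.}

Let $k$ be algebraically closed, and let $C$ be the canonical algebra with three arms of lengths $p,q,s\ge2$. It has global dimension two. The simple regular modules in its homogeneous tubes have dimension vector $(1,\dots,1)$ and projective and injective dimension one \cite[3.7]{R}. By Corollary \ref{positive}, the algebra
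$$k\langle x_1,\dots,x_p,\,y_1,\dots,y_q,\,z_1,\dots,z_s\rangle\big/(x_1\cdots x_p+y_1\cdots y_q+z_1\cdots z_s)$$
is a Sylvester domain.
\end{ex}

\begin{rem}
Our results do not decide whether the conditions of Dicks and Sontag are sufficient for domains that are Ore on one side only.
\end{rem}

\end{document}
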